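\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\D{{\mathbb D}}
\newcommand\C{{\mathbb C}}
\newcommand\Chat{{\hat{\C}}}
\newcommand\R{{\mathbb R}}
\newcommand\cL{{\mathcal L}}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title{Julia sets and overlapping harmonic caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The harmonic cap of a planar shape is the flat disk that completes it to a convex surface with curvature proportional to harmonic measure. DeMarco and Lindsey showed by an example that its development in the plane can overlap. We prove that if a polynomial with connected Julia set has only repelling cycles and is at most finitely renormalizable, then either the Julia set has a line of symmetry or the development takes some values infinitely often. This applies to $z^2+i$ and to almost every parameter on the boundary of the Mandelbrot set. In the other direction, we find densely branched real quadratic Julia sets whose caps do not overlap, and we give a planarity criterion for star-shaped sets.
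\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\C$ be a {\bf planar shape}, that is, a continuum with more than one point that does not separate the plane. Let $\Phi:\Chat\setminus\overline\D\to\Chat\setminus P$ be a Riemann map fixing $\infty$, and let $\mu$ be the harmonic measure on $\del P$ seen from $\infty$. The Euclidean metric of $P$ extends to a metric on the sphere with curvature $4\pi\mu$, which by Alexandrov's theorem is the surface of a convex body. The complement of $P$ in this surface is the {\bf harmonic cap}. DeMarco and Lindsey \cite[Theorem 1.1]{DL} proved that the cap is developed into the plane by
$$g(z)=\int_0^z\Phi'(1/x)\,dx,\qquad z\in\D,$$
and that $g$ need not be injective. The cap is called {\bf planar} when $g$ is injective.

Their non-planar example is a square with two thin spiral channels cut out. The shapes that motivated the construction are the filled Julia sets $K(f)$ of polynomials, and to our knowledge no Julia set was known to have a non-planar cap. Later work has dealt with degenerate convex realizations \cite{Weng} and with the closing of polygonal caps \cite{SWZ}; the latter paper leaves self-intersection as an open question.

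\bigskip\noindent
{\bf Overlapping caps.}
We show that for tree-like Julia sets of any degree, the cap overlaps itself infinitely many times unless a mirror symmetry is present.

\begin{theorem}\label{t:main}
Let $f$ be a polynomial of degree at least $2$ with connected Julia set. Suppose that all periodic points of $f$ are repelling and that $f$ is at most finitely renormalizable. If $K(f)$ has no line of symmetry, then its harmonic cap is not planar. In fact $g$ extends continuously to $\overline\D$, and for all $\xi$ in a dense $G_\delta$ subset of the unit circle, the value $g(\xi)$ is taken infinitely often in $\D$.
\end{theorem}

The dynamical hypotheses hold, for instance, when all critical points are strictly preperiodic. For the polynomials $f_c(z)=z^2+c$, with $c$ in the Mandelbrot set $M$, we can go further.

\begin{theorem}\label{t:quadratic}
Let $c\in M\setminus\R$, and suppose $K(f_c)$ has empty interior. Then its harmonic cap is not planar, except possibly if $f_c$ has a Cremer fixed point, or if $c$ is both algebraic and infinitely renormalizable.

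Moreover, for each $N$, the set of $c\in M$ for which $g$ takes some value at least $N$ times is open in $M$ and contains almost every point of $\del M$ with respect to harmonic measure. In particular, it is dense in $\del M$ and contains hyperbolic parameters.
\end{theorem}

\bigskip\noindent
{\bf Planar caps.}
The interval $K(f_{-2})=[-2,2]$ has a planar cap \cite{DL}. One might expect it to be the only tree-like Julia set that does, so that the symmetry hypothesis in Theorem \ref{t:main} could be weakened to ``not a segment.'' This is false.

\begin{theorem}\label{t:real}
For each $r>0$ there is $\delta>0$ so that, if $c\in[-2,-2+\delta]$ and $|f_c^n(0)|\ge r$ for all $n\ge1$, then the harmonic cap of $K(f_c)$ is planar. In particular, infinitely many real Misiurewicz polynomials have planar caps, although their Julia sets have a dense set of branch points.
\end{theorem}

DeMarco and Lindsey also point to the question of which conditions on $P$ guarantee planarity. Here is a geometric one.

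\begin{theorem}\label{t:star}
If $P$ is star-shaped about the barycenter $\int z\,d\mu$ of its harmonic measure, then its harmonic cap is planar. In particular this holds for every convex shape. No neighborhood of the barycenter will do instead: for each $\eps>0$ there is a union of four segments issuing from $0$, with capacity $1$ and $|\int z\,d\mu|<\eps$, whose cap is not planar.
\end{theorem}

These results stop short of a classification, even in degree $2$.

\begin{problem}
Can the two exceptions in Theorem \ref{t:quadratic} be removed? (The second concerns a countable set of parameters, which may be empty.) For which real $c$ is the cap planar?
\end{problem}

\bigskip\noindent
{\bf Methods and related work.}
Near a high preimage of a cut point of $K(f)$, the development moves the different accesses to that point by nearly rigid motions. If the accesses spiral and have dense union, they must collide. If no periodic cut point spirals, then many multipliers are real, and we deduce a symmetry. For this last step we borrow two ideas. The use of homoclinic orbits to exploit real multipliers is due to Eremenko and van Strien \cite{EvS}, who assume that all multipliers are real; see also \cite{JX}. The passage from a local symmetry to a global one follows a construction of Inou \cite{Inou}. Its final stage is close to a theorem of Sun \cite[Theorem 3.1]{Sun} on real curves arising from polynomial semiconjugacies. We give these arguments in full.

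%%%%%%%%
\bigskip
\section{Caps, stars, and segments}

In this section, we record some formulas for the development and prove Theorem \ref{t:star}.

\subsection{The development and its boundary values}
A similarity of $P$ changes $g$ by a similarity, so we assume $\Phi'(\infty)=1$. Put $\Omega=\C\setminus P$ and $\psi=\Phi^{-1}$. As in \cite{DL}, the development can be read on $\Omega$ as
$$F(z)=-g(1/\psi(z)),\qquad F'=\psi^{-2}.$$
With $h(z)=z^2\Phi(1/z)$, integration by parts gives
\begin{equation}\label{parts}
g(z)+h(z)=2\int_0^z x\,\Phi(1/x)\,dx .
\end{equation}
If $\del P$ is locally connected, then $\Phi$, and therefore $g$, is continuous up to the circle. Write $z(t)=\Phi(e^{2\pi it})$. By \eqref{parts}, the equality $g(e^{-2\pi it_1})=g(e^{-2\pi it_2})$ is equivalent to
\begin{equation}\label{collision}
z(t_2)-z(t_1)=-4\pi i\int_{t_1}^{t_2}\bigl(z(t)-z(t_1)\bigr)\,e^{4\pi i(t_2-t)}\,dt .
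\end{equation}

\subsection{Star-shaped sets}
Recall \cite[Chapter 2]{Pom} that $P$ is star-shaped about $0$ exactly when
$$z\,\Phi(1/z)=\exp\Bigl(2\int\log(1-\xi z)\,d\nu(\xi)\Bigr)$$
for a probability measure $\nu$ on the circle. Then $Q(z)=\Phi'(1/z)/(z\Phi(1/z))$ has positive real part on $\D$. The barycenter is the constant term of $\Phi$, namely $-2\int\xi\,d\nu$. If $\nu$ consists of $N$ atoms, then $P$ consists of $N$ segments issuing from $0$.

\begin{proof}[Proof of Theorem \ref{t:star}]
Suppose $\int\xi\,d\nu=0$, and set $g_t=g+th$ for $0\le t\le1$. We first show that $g_1$ is univalent. For $|x|\le\pi$ we have
$$x\le\tfrac\pi2(1-\cos x)+\sin x.$$
This is clear for $x\le0$. On $[0,\pi]$, the right side minus the left vanishes at both ends, and first increases and then decreases. Taking $w=-e^{ix}$ and applying the maximum principle, we get
$$2\arg(1-w)<\tfrac\pi2+\tfrac\pi2\Re w-\Im w\qquad(w\in\D).$$
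Put $w=\xi z$ and integrate against $\nu$ to obtain $\arg(z\Phi(1/z))<\pi/2$. The conjugate inequality gives the lower bound $-\pi/2$. By \eqref{parts}, $\Re g_1'>0$ on $\D$, so $g_1$ is univalent.

Now we use Loewner's method. Since $zg'=hQ$ and $zh'=h(2-Q)$, we have $zg_t'=h\,((1-t)Q+2t)$. Hence $g_t(z(t))$ is constant along solutions of
$$\dot z=-\frac{z}{(1-t)Q(z)+2t}.$$
The denominator has positive real part, so $|z|$ does not increase. The time-one map $\varphi:\D\to\D$ is therefore defined and injective, and $g=g_1\circ\varphi$ is univalent.

For the examples, fix $a\in(1/2,1)$ and let $\nu_0=a\delta_1+(1-a)\delta_{-1}$. The corresponding $g_1$ has derivative $2(1-z)^{2a}(1+z)^{2-2a}$, so
$$\Im g_1(e^{i\theta})\sim C\,\theta^{2a+1}\cos\pi a\qquad(\theta\to0^+),$$
with $C>0$. Fix $\xi=e^{i\theta}$ in the upper half-plane with $\Im g_1(\xi)<0$. This inequality persists for $\nu=(1-2\eta)\nu_0+\eta(\delta_\xi+\delta_{\bar\xi})$ with small $\eta>0$. For this measure $h(\xi)=0$, so $\Im g(\xi)<0$. But a univalent function with real coefficients and $g'(0)=1$ maps the upper half-disk into the upper half-plane. Thus $g$ is not univalent. The barycenter tends to $0$ as $a\to1/2$ and $\eta\to0$.
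\end{proof}

%%%%%%%%
\bigskip
\section{Cut points and overlaps}

In this section, we show that a single spiraling cut point forces the cap to overlap. Throughout, $f$ is monic of degree $d\ge2$, and $K=K(f)$ is connected with empty interior. Thus $\psi\circ f=\psi^d$. Standard facts on external rays can be found in \cite[\S\S17--18]{Milnor}.

A {\bf cut} is the union of two external rays and their common landing point, and a {\bf sector} is a component of the complement of a cut. Every sector meets $K$. Let $p$ be a repelling periodic point at which at least two rays land, and let $n$ be the period of these rays. We call $p$ {\bf twisted} if $(f^n)'(p)\notin(0,\infty)$. A point is {\bf postcritical} if it lies in the forward orbit of a critical point. Only finitely many periodic points are postcritical.

When $K$ is locally connected, it is a dendrite. The number of rays landing at $x$ then equals the number of components of $K\setminus\{x\}$. If such a $K$ is not an arc, it has a branch point, and the preimages of that point form a dense set of branch points.

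\begin{proposition}\label{p:twist}
If $f$ has a twisted point that is not postcritical, then the harmonic cap of $K$ is not planar. If in addition $K$ is locally connected and not an arc, then the full conclusion of Theorem \ref{t:main} holds.
\end{proposition}

\subsection{Spiraling accesses}
Let $p$ be such a point. Passing to an iterate, we assume that $f$ fixes $p$ and the $q\ge2$ rays landing there, and that $\Lambda=f'(p)\notin(0,\infty)$. Let $\cL$ be an entire linearizing map:
$$\cL(0)=p,\qquad \cL'(0)\ne0,\qquad \cL(\Lambda w)=f(\cL(w)).$$
The set $Z=\cL^{-1}(K)$ is closed and nowhere dense. We use the following facts from the proof of the landing theorem (\cite{EL}, \cite[\S18]{Milnor}). The complement of $Z$ has exactly $q$ components $S_1,\dots,S_q$, each invariant under multiplication by $\Lambda$. The component $S_j$ contains an invariant curve $R_j$ from $0$ to $\infty$ that lifts the $j$-th ray. On $S_j$, the function $\psi\circ\cL$ is a unimodular constant times $e^{u_j}$, where $u_j$ is holomorphic, positive on $R_j$, and satisfies $u_j(\Lambda w)=d\,u_j(w)$. We number the $R_j$ counterclockwise, modulo $q$.

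\begin{lemma}\label{l:move}
There is $t_0>0$ with the following property. Let $m_1,\dots,m_q$ be motions of the plane, not all equal, which are either all translations or all rotations about $0$ through angles in $(-t_0,t_0)$. Then for some $j$, the set $m_j(S_j)$ meets $m_{j+1}(S_{j+1})$ without being contained in it.
\end{lemma}

\begin{proof}
Let $W_j$ be the region between $R_j$ and $R_{j+1}$. The other components $S_i$ cannot enter it, so the open set $N_j=W_j\cup S_j\cup S_{j+1}$ satisfies $N_j\setminus Z=S_j\cup S_{j+1}$.

In the coordinate $\log w$, the region $W_j$ lifts to a strip at bounded distance from a line $\R L$, where $e^L=\Lambda$. This line is not vertical, since $|\Lambda|>1$. It is not horizontal, since $\Lambda\notin(0,\infty)$. So all vertical and horizontal lines cross the strip, with two consequences.
\begin{enumerate}
\item The unit circle contains an arc in $N_j$ that runs counterclockwise from $R_j$ to $R_{j+1}$.
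\item Every half-line from $0$ contains a segment in $N_j$ that runs from $R_j$ to $R_{j+1}$. These can be chosen all outward or all inward. Using the two half-lines $\pm\R_+v$, we find one in any prescribed direction $v$.
\end{enumerate}

Put $m=m_{j+1}^{-1}m_j$. In the case of rotations, choose $j$ so that $m$ has positive angle, and set $m'=m$. If $t_0$ is small, then by (1) some finite orbit of $m'$ starts in $S_j$, stays in $N_j$, and ends in $S_{j+1}$.

In the case of translations, choose $j$ so that $m(w)=w+v$ with $v\neq0$, and set $m'(w)=w+\Lambda^{-n}v$. Take $n$ large with $\Lambda^n/|\Lambda|^n$ close to $1$. Then an orbit of $m'$ shadows the segment in (2), with the same conclusion.

Since $Z$ is nowhere dense, we can perturb this finite orbit to avoid $Z$. One of its steps then goes from $S_j$ to $S_{j+1}$. By invariance under $\Lambda$, the set $m(S_j)$ meets $S_{j+1}$. It also meets $S_j$, because $t_0$ is small and $S_j$ contains arbitrarily large disks.
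\end{proof}

\subsection{Magnifying the development}
A {\bf crossing} consists of a point $z'\in\Omega$ and a path $\gamma$ in $\Omega$, landing on $K$, along which $F$ tends to $F(z')$. Since $F$ is an open map, a crossing shows that $F$ is not injective.

\begin{lemma}\label{l:cross}
Let $Y$ be a sector, and let $\phi_k$ be univalent branches of $f^{-n_k}$ on $Y$, with $n_k\to\infty$. For infinitely many $k$ there is a crossing $(z'_k,\gamma_k)$ in $\phi_k(Y)$, and $|\psi(z_k')|\to1$.
\end{lemma}

\begin{proof}
Choose $p_0\in Y$ with $f^{n_0}(p_0)=p$. Since $p$ is not postcritical, there is a conformal germ $\ell$ with $\ell(0)=p_0$ and $f^{n_0}\circ\ell=\cL$. We scale $\cL$ so that $\ell'(0)=1$.

Let $u$ be a branch of $\log\psi$ on the simply connected domain $Y\cap\Omega$. Along the $j$-th ray landing at $p_0$, it tends to a limit $2\pi i\vartheta_j$, and the real numbers $\vartheta_j$ are distinct. With $\eps_k=d^{-n_k}$, we have $\psi\circ\phi_k=\omega_ke^{\eps_ku}$ for constants $|\omega_k|=1$. Define
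$$H_k=\frac{\omega_k^2\,F\circ\phi_k}{\phi_k'(p_0)},\qquad\text{so that}\qquad H_k'=e^{-2\eps_ku}\,\frac{\phi_k'}{\phi_k'(p_0)}.$$
By Koebe's theorem, the functions $\phi_k'/\phi_k'(p_0)$ form a normal family on $Y$.

The rays have finite length near $p_0$, so $H_k$ has a limit $a_{k,j}$ along the $j$-th ray. Two of these rays and an equipotential arc form a rectifiable loop in $Y$. On this loop $u$ is bounded, and $\phi_k'$ has integral zero. Therefore
$$\delta_k:=\max_{i,j}|a_{k,i}-a_{k,j}|=O(\eps_k).$$

Let $w\in S_j$, and join $0$ to $w$ by a rectifiable path in $S_j$ that begins along $R_j$. For large $n$, we have $u(\ell(\Lambda^{-n}\,\cdot\,))=2\pi i\vartheta_j+d^{-n-n_0}u_j$ on this path. Integrating $H_k'$ gives
\begin{equation}\label{zoom}
\Lambda^n\bigl(H_k(\ell(\Lambda^{-n}w))-a_{k,j}\bigr)=e^{-4\pi i\eps_k\vartheta_j}\,w+o(1)\qquad(n\to\infty),
\end{equation}
uniformly in $k$ and locally uniformly in $w$. The same holds when $w\in\del S_j$ is the endpoint of a polygonal path in $S_j$, if $H_k$ is understood as a limit along the path. Indeed, $\psi$ maps a landing path to a landing path, so $u_j$ is bounded on it.

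Consider the maps $E_{n,k}(w)=\Lambda^n\bigl(H_k(\ell(\Lambda^{-n}w))-a_{k,1}\bigr)$. There are two cases.
\begin{enumerate}
\item If $\delta_k>0$ for infinitely many $k$, choose $n=n(k)\to\infty$ with $1\le|\Lambda|^n\delta_k<|\Lambda|$. By \eqref{zoom}, a subsequence of the $E_{n,k}$ converges on each $S_j$ to a translation $m_j$, and these are not all equal.
\item Otherwise, fix any large $k$ and let $n\to\infty$. Then $E_{n,k}$ converges on $S_j$ to the rotation $m_j$ through the angle $-4\pi\eps_k\vartheta_j$. These angles are small and distinct.
\end{enumerate}
Take $j$ from Lemma \ref{l:move}. Follow a polygonal path in $m_j(S_j)$ until it first leaves $m_{j+1}(S_{j+1})$. This yields a point $w'\in S_j$ and a polygonal path in $S_{j+1}$ landing at a point $x\in Z$, with $m_j(w')=m_{j+1}(x)$. The limit of $E_{n,k}$ along this path converges to $m_j(w')$. By Hurwitz's theorem, $E_{n,k}$ eventually takes this limiting value at a point near $w'$. Applying $\phi_k\circ\ell\circ\Lambda^{-n}$, we obtain the crossing, with $\log|\psi(z_k')|=O(\eps_k)$.
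\end{proof}

\subsection{Infinitely many sheets}
It remains to supply the branches $\phi_k$.

\begin{proof}[Proof of Proposition \ref{p:twist}]
Let $C$ be a cut at $p$, with sectors $V_0$ and $V_1$. Since $p$ is not postcritical, $f^{-n}(C)$ is a union of $d^n$ disjoint cuts, one of which is $C$. For large $n$, each $V_i$ contains one of these cuts. It therefore contains an innermost sector $U_i$, bounded by one of them and meeting none. The map $f^n$ sends $U_i$ properly onto $V_0$ or $V_1$ and is injective on $\del U_i$, so it is conformal on $U_i$. Using one of the two inverse maps, or their composition, we get a sector $V$ and a branch $\phi:V\to V$ of an inverse iterate with $\overline{\phi(V)}\subset V$. Lemma \ref{l:cross}, with $Y=V$ and $\phi_k=\phi^k$, proves non-planarity.

Now let $K$ be locally connected and not an arc. The intervals of external angles in $\phi^k(V)$ shrink to an angle $\theta$. Hence the sets $K\cap\phi^k(V)$ shrink to the point $b=z(\theta)$, which is fixed by $\phi$. Choose three rays landing at a branch point in $V$. Two of the three sectors between them lie in $V$, and one of these, $Y$, does not contain $b$. Then $b\notin\phi^k(Y)$ for every $k$.

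Fix $m$. For large $k$, the sector $\phi^k(Y)$ contains no critical value of $f^m$, so all $d^m$ branches of $f^{-m}$ are defined on it. Thus, for any $\theta'$ with $d^m\theta'\equiv\theta \pmod 1$, we have a sequence of branches on $Y$ whose intervals of angles shrink to $\theta'$. As $m$ varies, these angles $\theta'$ are dense. By Lemma \ref{l:cross}, each of the sets
$$O_N=\{\xi\in S^1: g(\xi)=g(x)\text{ for some $x$ with }1-1/N<|x|<1\}$$
is dense in the circle. It is open because $g$ is continuous on $\overline\D$ and open on $\D$. By Baire's theorem, $\bigcap_NO_N$ is the required set.
\end{proof}

%%%%%%%%
\bigskip
\section{Horseshoes and symmetry}

In this section, we show that a twisted point exists unless $K$ is symmetric, and we prove Theorem \ref{t:main}. A {\bf horseshoe} is an arc $I\subset K$ with two disjoint subarcs, each mapped homeomorphically onto $I$ by an iterate of $f$.

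\subsection{Finding a horseshoe}
Under the dynamical hypotheses of Theorem \ref{t:main}, $K$ has empty interior by Sullivan's theorem and the classification of Fatou components. Kozlovski and van Strien \cite[Theorem 1.1 and \S2]{KvS}, extending Yoccoz's theorem in degree $2$, proved that $K$ is locally connected and that each of its points lies in arbitrarily small puzzle pieces. The puzzle is formed by pulling back an equipotential and the rays landing on a finite invariant set $A$ of periodic points. An arc in $K$ that avoided all iterated preimages of $A$ would lie in a single piece at every depth. So these preimages are dense in every arc of $K$.

\begin{lemma}\label{l:horse}
Under these hypotheses, $K$ contains a horseshoe.
\end{lemma}

\begin{proof}
There are finitely many germs of arcs in $K$ issuing from points of $A$, and after passing to an iterate, $f$ fixes each of them. If $e$ is a germ at $a$, the local inverse $\eta$ of $f$ at $a$ maps short representatives of $e$ into themselves and contracts them to $a$.

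Write $e\to e'$ if every representative of $e$ contains an arc, avoiding $a$, that some iterate maps homeomorphically onto a representative of $e'$. This relation is transitive. We claim that each $e$ has a successor. A short representative has an interior point $y$ with $f^m(y)\in A$. On a short subarc $[y,y']$, the map $f^m$ is injective, since it is locally injective on $(y,y']$ and $K$ is a dendrite. The arcs $\eta^k([y,y'])$ tend to $a$, which proves the claim.

It follows that $e\to e$ for some $e$. So there are short representatives $I\subset I_1$ of $e$ and an arc $I'\subset I_1\setminus\{a\}$ mapped homeomorphically onto $I$. For $k'\gg k\gg1$, the subarcs $\eta^k(I')$ and $\eta^{k'}(I)$ of $I$ form a horseshoe.
\end{proof}

\subsection{Real multipliers}
If $K$ is an arc, then every critical point is simple and maps to an endpoint. This forces $f$ to be a Chebyshev polynomial, up to sign and conjugacy, and $K$ to be a segment. We may therefore leave arcs aside.

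\begin{proposition}\label{p:sym}
Suppose $K$ is a dendrite, not an arc, and contains a horseshoe. If every twisted point is postcritical, then $K$ has a line of symmetry.
\end{proposition}

\begin{proof}
All periodic points are repelling, because $K$ is a dendrite \cite[\S18]{Milnor}.

\medskip\noindent
{\em Step 1: a real homoclinic branch.}
Let $\eta_0,\eta_1:I\to I$ be the inverse branches of the horseshoe. Replacing them by their squares, we assume they preserve orientation. Any word in $\eta_0,\eta_1$ is then an increasing map of $I$ whose fixed points are all attracting. So it has a single fixed point $x$, which attracts all of $I$. If $x$ is interior to $I$, at least two rays land there. The corresponding iterate of $f$ fixes a germ of arc at $x$, and hence all these rays. If moreover $x$ is not postcritical, our hypothesis says that its multiplier under this iterate is positive.

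The words $\eta_0^k\eta_1$, $k\ge1$, have distinct fixed points. Choose one such word $\eta$ whose fixed point $p$ is interior to $I$ and not postcritical. Passing to an iterate, we assume $\eta$ is a branch of $f^{-1}$. Then $\Lambda=f'(p)>1$. Let $\cL$ be a linearizing map at $p$.

Let $\chi$ be a suitable power of $\eta_1$ followed by a high power of $\eta$. Then $\chi$ is a branch of some $f^{-m}$, and $\chi(p)$ is close to $p$ but different from it. Since $p$ is not postcritical, $\chi$ extends holomorphically near $p$. The germ $\tau=\cL^{-1}\circ\chi\circ\cL$ at $0$ satisfies
$$\tau(0)\neq0,\qquad\cL(\Lambda^m\tau(w))=\cL(w).$$
The fixed points of $\eta^n\chi$ tend to $p$ and differ from it. For large $n$ they are not postcritical, and they equal $\cL(w_n)$ with $w_n=\Lambda^{-n}\tau(w_n)$. Their multipliers are $\Lambda^n/\tau'(w_n)$, so $\tau'(w_n)>0$.

Use $t=w/\tau(w)$ as a local coordinate at $0$. The function $\tau'(w(t))$ is real at the points $t=\Lambda^{-n}$, hence for all small real $t$. Differentiating $w=t\,\tau(w)$ gives
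$$\frac{d}{dt}\log\tau(w(t))=\frac{\tau'(w(t))}{1-t\,\tau'(w(t))},$$
which is real for real $t$. Rotate the variable $w$ so that $\tau(0)>0$. Then $\tau(w(t))$ and $w(t)$ are real for real $t$. Thus $\tau$ has real Taylor coefficients.

\medskip\noindent
{\em Step 2: a common cover.}
Write $f^*(z)=\overline{f(\bar z)}$, and define $\cL^*$ and $\psi^*$ in the same way. Since $\Lambda$ and $\tau$ are real,
$$\cL^*(\Lambda w)=f^*(\cL^*(w)),\qquad \cL^*(\Lambda^m\tau(w))=\cL^*(w).$$
For $w\in\C$, let $\pi(w)$ be the irreducible germ of analytic curve in $\C^2$ parametrized near $w$ by $(\cL,\cL^*)$. These germs form a Riemann surface $X$, with charts given by normalization, and $\pi:\C\to X$ is holomorphic and onto. The coordinates of $\C^2$ give holomorphic functions $\varphi_1,\varphi_2$ on $X$ with $\cL=\varphi_1\circ\pi$ and $\cL^*=\varphi_2\circ\pi$. So $X$ is neither hyperbolic nor compact; it is $\C$ or $\C\setminus\{0\}$.

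The map $(f,f^*)$ acts on germs and induces a holomorphic map $\tilde f:X\to X$, at most $d^2$-to-one, with
$$\tilde f(\pi(w))=\pi(\Lambda w),\qquad\varphi_1\circ\tilde f=f\circ\varphi_1,\qquad\varphi_2\circ\tilde f=f^*\circ\varphi_2.$$
It is not injective: the points $\pi(0)$ and $\pi(\tau(0))$ are distinct, because $\chi(p)\ne p$, and $\tilde f^m$ sends both to $\pi(0)$. By Picard's theorem, $\tilde f$ is either a polynomial of degree $e\ge2$ on $\C$, or a map $x\mapsto ax^{\pm e}$ with $e\ge2$ on $\C\setminus\{0\}$.

\medskip\noindent
{\em Step 3: the reflection.}
Let $G$ be the Green function of $K$ and $U=G\circ\varphi_1$. This function is continuous and subharmonic, and it is harmonic off its zero set $\varphi_1^{-1}(K)$, which is nowhere dense. Since $U\circ\tilde f=dU$, it is constant on the fibers of every iterate of $\tilde f$.

If $X=\C\setminus\{0\}$, it follows that $U$ is radial. By the maximum principle its zero set is a single circle. As $\varphi_1$ omits at most one value, $K$ is an analytic image of that circle, and so a finite graph. This is impossible, since $K$ has infinitely many branch points.

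So $X=\C$. Near infinity, $U$ depends only on $s=\log|\omega|$, where $\omega$ is a B\"ottcher coordinate of $\tilde f$. As a function of $s$ it is convex, not identically zero, and satisfies $U(es)=dU(s)$. For large $s$ it is therefore positive, hence affine, hence equal to $as$ with $a>0$. Thus $\varphi_1$ is a polynomial of degree $a$.

The same argument applies to $\varphi_2$. The two degrees agree, because $w\mapsto\bar w$ induces an anticonformal involution $\iota$ of $X$ with $\varphi_2=\overline{\varphi_1\circ\iota}$. Hence $|\psi\circ\varphi_1|=|\psi^*\circ\varphi_2|$ near infinity, so
$$\psi\circ\varphi_1=\gamma\,\psi^*\circ\varphi_2,\qquad|\gamma|=1.$$
Write $\psi(z)=z+b+O(1/z)$. The polynomial $\varphi_1+b-\gamma(\varphi_2+\bar b)$ tends to $0$ at infinity, so it vanishes. The reflection $\sigma(z)=\gamma(\bar z+\bar b)-b$ thus satisfies $\psi\circ\sigma=\gamma\overline{\psi}$ near infinity. Equivalently, $\sigma(\Phi(\zeta))=\Phi(\gamma\bar\zeta)$. This identity continues to all $|\zeta|>1$, and so $\sigma(K)=K$.
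\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The set $K$ is a dendrite, and it is not an arc because it has no line of symmetry. By Lemma \ref{l:horse} and Proposition \ref{p:sym}, some twisted point is not postcritical. Now apply Proposition \ref{p:twist}.
\end{proof}

%%%%%%%%
\bigskip
\section{Quadratic polynomials and planar dendrites}

In this section, we take $f=f_c$ and prove Theorems \ref{t:quadratic} and \ref{t:real}.

\subsection{Non-real parameters}
Suppose $c\ne0$ and $K$ has a line of symmetry. The measure $\mu$ is even and $f$-invariant, so
$$\int z\,d\mu=0,\qquad m_2=\int z^2\,d\mu=-c,\qquad m_4=\int z^4\,d\mu=c^2-c.$$
The reflection preserves $\mu$, so it has the form $z\mapsto\gamma\bar z$, and $m_n=\gamma^n\overline{m_n}$. Then $m_4/m_2^2=1-1/c$ is real. Thus only real parameters have symmetric Julia sets.

\begin{proof}[Proof of Theorem \ref{t:quadratic}]
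Suppose that $c\notin\R$, that $K$ has empty interior and a planar cap, and that $f$ has no Cremer fixed point. By Theorem \ref{t:main}, either $f$ is infinitely renormalizable with all cycles repelling, or it has a Cremer cycle of period at least $2$. In both cases the critical orbit is infinite, so no periodic point is postcritical. By Proposition \ref{p:twist}, no point is twisted.

Both fixed points are repelling, and at least two rays land at one of them. Let $\lambda$ be its multiplier, so that $c=c(\lambda)$, where $c(t)=t/2-t^2/4$. Some power of $\lambda$ is positive, but $\lambda$ is not real. Hence $\bar\lambda=\omega\lambda$ for a root of unity $\omega\ne1$.

There is also a cycle of period $n\ge2$ whose multiplier $\kappa$ satisfies
$$\text{(a)}\quad\bar\kappa=\omega'\kappa\ \text{ for a root of unity }\omega',\qquad\text{or}\qquad\text{(b)}\quad\bar\kappa\kappa=1.$$
In the Cremer case we have (b). In the infinitely renormalizable case, the dividing fixed points of the renormalizations are cut points of $K$ with arbitrarily large periods \cite[Chapters 6--8]{McM}, and we have (a).

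We claim that $\lambda$ is algebraic. If not, then for every transcendental $t$, some automorphism of $\C$ fixes all algebraic numbers and sends $\lambda$ to $t$. So $f_{c(t)}$ and $f_{c(\omega t)}$ have cycles of period $n$ whose multipliers satisfy $\kappa_2=\omega'\kappa_1$ in case (a), and $\kappa_1\kappa_2=1$ in case (b).

Let $t\to\infty$. The points of a cycle of $f_{c(t)}$ satisfy $(2z_j)^2=t^2-2t+4z_{j+1}$. So there are signs $\epsilon_j$ with
$$2z_j=\epsilon_jt\,\bigl(1+(\epsilon_{j+1}-1)/t+O(t^{-2})\bigr).$$
The multiplier is therefore $\pm t^n(1-2k/t+O(t^{-2}))$, where $k$ counts the minus signs. Here $k\ge1$, since the only cycle near $t/2$ is that fixed point. This rules out (b). In case (a), along a sequence on which the signs are constant, we find
$$\omega'=\pm\,\omega^n\bigl(1+2(k_1-k_2/\omega)/t+O(t^{-2})\bigr).$$
So $\omega=k_2/k_1>0$, a contradiction. This proves the claim, and $c$ is algebraic.

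A Cremer multiplier $\kappa$ would now be algebraic too. Baker's theorem \cite[Theorem 3.1]{Baker} would give $|\kappa^k-1|\ge k^{-C}$ for $k\ge2$, and the cycle would be linearizable by Siegel's theorem. So $f$ is infinitely renormalizable, which proves the first assertion.

For the second, $\Phi$, and hence $g$, depends continuously on $c\in M$ in the topology of locally uniform convergence. By Hurwitz's theorem, taking some value at $N$ distinct points is an open condition. Almost every $c\in\del M$ is non-real \cite{Zakeri} and satisfies the Collet--Eckmann condition \cite{GS,Smirnov}. Such a polynomial has only repelling cycles and is not infinitely renormalizable, so Theorem \ref{t:main} applies. Finally, harmonic measure has full support in $\del M$, and hyperbolic parameters accumulate at every point of $\del M$.
\end{proof}

\subsection{Real parameters near $-2$}
Let $c\in[-2,-1]$. The Julia set is locally connected \cite{LvS}, so $z(t)$ is defined. Put $\beta=z(0)$. We have
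$$z(2t)=z(t)^2+c,\qquad z(t+\tfrac12)=-z(t),\qquad z(-t)=\overline{z(t)}.$$
By symmetry $\Phi$ preserves each quadrant, so $z(t)$ lies in the same closed quadrant as $e^{2\pi it}$.

\begin{lemma}\label{l:tip}
As $c\to-2$, we have $z(t)\to2\cos2\pi t$ uniformly. If also $\tau\to0^+$, there are numbers $R=R(c,\tau)>0$ so that, uniformly for $|s|\le1$,
$$\beta-z(s\tau)=R\,(s^2+o(1)).$$
\end{lemma}

\begin{proof}
On a dyadic interval of length $2^{-m}$, the point $z(t)$ is obtained from $z(2^{m-1}t)\in K$ by $m-1$ branches of $\sqrt{z-c}$. Each is defined on a closed upper or lower half-plane and is continuous in $(c,z)$. As $c\to-2$, the set $K$ enters every neighborhood of $[-2,2]$. So $z(t)$ approaches the image of the dyadic interval under $2\cos2\pi t$. Since $m$ is arbitrary, the convergence is uniform.

Let $\kappa$ be the linearizing coordinate at $\beta$ with $\kappa'(\beta)=-1$. It depends continuously on $c$, so $\kappa(z(t))\to(2\pi t)^2$ uniformly on a small fixed interval $|t|\le t_0$. Choose $m$ with $t_0/2<2^m\tau\le t_0$. Then
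$$\kappa(z(s\tau))=(2\beta)^{-m}\kappa(z(2^ms\tau))=(2\beta)^{-m}(2\pi2^m\tau)^2(s^2+o(1)),$$
and $\kappa(z)\sim\beta-z$ near $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
If $g$ is injective on the circle, it is univalent by the argument principle. So suppose there is a sequence $c\to-2$, satisfying the hypothesis, with intervals $A=[t_1,t_2]$ of length $0<|A|\le1/2$ for which \eqref{collision} holds. We pass to subsequences freely. By Lemma \ref{l:tip} and \eqref{parts}, $g$ converges uniformly to $z-z^3/3$, which is injective on $\overline\D$. Hence $|A|\to0$.

\medskip\noindent
{\em Step 1: the tips $\pm\beta$.}
Suppose $A$ contains $0$ (the angle $1/2$ is symmetric). Write $t_i=s_i|A|$, so that $s_2-s_1=1$, and apply Lemma \ref{l:tip} with $\tau=|A|$. The right side of \eqref{collision} is $O(\tau R)$. So $s_1^2-s_2^2\to0$, that is, $-s_1$ and $s_2$ tend to $1/2$. The right side then equals
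$$-4\pi i\,\tau R\Bigl(\int_{-1/2}^{1/2}(\tfrac14-s^2)\,ds+o(1)\Bigr),$$
which has negative imaginary part. But $\Im z(t_1)\le0\le\Im z(t_2)$, a contradiction.

\medskip\noindent
{\em Step 2: reduction to the critical point.}
Otherwise, let $2^k\ge4$ be the least denominator of a dyadic rational in $A$. Then $|A|\le2^{1-k}$, and for $0\le i<k-2$ the set $z(2^iA)$ lies in one closed quadrant. After complex conjugation if necessary, $B=2^{k-2}A$ contains $1/4$ and lies in $(0,1/2)$, modulo $1$. We claim that $|B|\to0$.

For an interval $T$ whose endpoints have images $z_1,z_2$, put
$$\rho(T)=\max_{z\in z(T)}\ \max_{i=1,2}\ \frac{|z-z_i|}{|z_1-z_2|}\ \ge1.$$
Equation \eqref{collision} gives $4\pi|A|\rho(A)\ge1$. If $|B|$ stays bounded below, then $k\to\infty$, and $\rho(B)$ is bounded by Lemma \ref{l:tip}. To pull this bound back, we use
$$\frac{|z-z_i|}{|z_1-z_2|}=\frac{|f(z)-f(z_i)|}{|f(z_1)-f(z_2)|}\cdot\frac{|z_1+z_2|}{|z+z_i|}.$$
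If $z(T)$ lies in a quadrant and $z_i$ is the endpoint of larger modulus, the last factor is at most $2$. The triangle inequality handles the other endpoint, and we get $\rho(T)\le2\rho(2T)+1\le3\rho(2T)$. If $z(T)$ has diameter at most $1/100$ and contains a point of modulus at least $1/2$, then $\rho(T)\le1.05\,\rho(2T)$.

By Lemma \ref{l:tip}, all but boundedly many of the sets $z(2^iA)$, $0\le i<k-2$, have diameter at most $1/100$. Also, $z$ and $f(z)$ cannot both have modulus less than $1/2$. Hence $\rho(A)=O(3.15^{k/2})$, and $|A|\rho(A)\to0$. This contradiction proves the claim.

\medskip\noindent
{\em Step 3: the vertical branch.}
Put $\tau=|B|$ and $w(s)=z(1/4+s\tau)$. Let $[s_1,s_2]\ni0$ be the interval of length $1$ corresponding to $B$. Then $w\to0$ uniformly on it. By hypothesis, all branches $\phi$ of $f^{-(k-2)}$ are univalent on the disk $|w|<r$, and one of them carries $z(B)$ to $z(A)$. By Koebe's theorem, $\phi(w)-\phi(w')=\phi'(0)(w-w')(1+o(1))$ on $z(B)$. So \eqref{collision} becomes
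\begin{equation}\label{reduced}
w(s_2)-w(s_1)=-4\pi i\,|A|\int_{s_1}^{s_2}\bigl(w(s)-w(s_1)\bigr)(1+o(1))\,ds .
\end{equation}

Let $y=\sqrt{\beta+c}\ge0$. Lemma \ref{l:tip}, applied with $2\tau$, gives
$$w(s)^2=-z(2s\tau)-c=-y^2+R\,(s^2+o(1)).$$
The point $w(s)$ lies in the first quadrant for $s\le0$ and in the second for $s\ge0$. We may assume $y^2/R\to a\in[0,\infty]$. Then $w(s)=\text{const}+\Delta\,(\gamma(s)+o(1))$ uniformly, where $\Delta>0$ and $\gamma$ are as follows.
\begin{enumerate}
\item If $a=\infty$, then $\Delta=R/(2y)$ and $\gamma(s)=-is^2$.
\item If $a<\infty$, then $\Delta=\sqrt R$, with $\gamma(s)=i\sqrt{a-s^2}$ for $s^2\le a$ and $\gamma(s)=-\operatorname{sgn}(s)\sqrt{s^2-a}$ for $s^2\ge a$.
\end{enumerate}
The right side of \eqref{reduced} is $o(\Delta)$, so $\gamma(s_1)=\gamma(s_2)$ in the limit. This forces $-s_1=s_2=1/2$ in the limit, and $a\ge1/4$. Then $\gamma(s)-\gamma(s_1)$ is a positive multiple of $i$ for $|s|<1/2$. So the right side of \eqref{reduced} eventually has positive real part. But $\Re w(s_2)\le0\le\Re w(s_1)$. This contradiction proves planarity.

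\medskip
It remains to exhibit the Misiurewicz parameters. Let $\alpha<-1/2$ be the negative fixed point, and let $y_n(c)$ be the $n$-th preimage of $-\alpha$ under the increasing branch of $f$. These points increase to $\beta$. At $c=-2$ we have $f(c)=\beta>y_n$, while for fixed $c>-2$ near $-2$ we have $f(c)<y_n$ for large $n$. So there are parameters $c>-2$, arbitrarily close to $-2$, with $f(c)=y_n(c)$ for some $n$. Their critical orbits land on $\alpha$ and satisfy the hypothesis with $r=1/2$. Their Julia sets contain both $[-\beta,\beta]$ and the vertical segment $[-iy,iy]$ with $y>0$, so their branch points are dense.
\end{proof}

\bigskip

\begin{thebibliography}{SWZ}

\bibitem[Ba]{Baker} A. Baker, {\em Transcendental Number Theory}, Cambridge Univ. Press, 1975.

\bibitem[DL]{DL} L. DeMarco and K. Lindsey, Convex shapes and harmonic caps, {\em Arnold Math. J.} 3 (2017), 97--117.

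\bibitem[EL]{EL} A. Eremenko and G. Levin, Periodic points of polynomials, {\em Ukrainian Math. J.} 41 (1989), 1258--1262.

\bibitem[EvS]{EvS} A. Eremenko and S. van Strien, Rational maps with real multipliers, {\em Trans. Amer. Math. Soc.} 363 (2011), 6453--6463.

\bibitem[GS]{GS} J. Graczyk and G. \'Swi\k{a}tek, Harmonic measure and expansion on the boundary of the connectedness locus, {\em Invent. Math.} 142 (2000), 605--629.

\bibitem[In]{Inou} H. Inou, Extending local analytic conjugacies, {\em Trans. Amer. Math. Soc.} 363 (2011), 331--343.

\bibitem[JX]{JX} Z. Ji and J. Xie, Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics, {\em Forum Math. Pi} 11 (2023).

\bibitem[KvS]{KvS} O. Kozlovski and S. van Strien, Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials, {\em Proc. London Math. Soc.} 99 (2009), 275--296.

\bibitem[LvS]{LvS} G. Levin and S. van Strien, Local connectivity of the Julia set of real polynomials, {\em Ann. of Math.} 147 (1998), 471--541.

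\bibitem[Mc]{McM} C. McMullen, {\em Complex Dynamics and Renormalization}, Princeton Univ. Press, 1994.

\bibitem[Mi]{Milnor} J. Milnor, {\em Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Po]{Pom} Ch. Pommerenke, {\em Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem[SWZ]{SWZ} M. Sandu, S. Weng, and J. Zhang, Closed cap condition under the cap construction algorithm, arXiv:2210.00198.

\bibitem[Sm]{Smirnov} S. Smirnov, Symbolic dynamics and Collet--Eckmann conditions, {\em Internat. Math. Res. Notices} (2000), 333--351.

\bibitem[Su]{Sun} H. Sun, Invariant real curves arising from semiconjugacies of rational maps, arXiv:2611.26184.

\bibitem[We]{Weng} S. Weng, Ph.D. thesis, 2020, as described in \cite{SWZ}.

\bibitem[Za]{Zakeri} S. Zakeri, External rays and the real slice of the Mandelbrot set, {\em Ergodic Theory Dynam. Systems} 23 (2003), 637--660.

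\end{thebibliography}

\end{document}
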